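# A Kačanov iteration with rate $n^{-2p/(2-p)}$ for every right-hand side

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diening, Fornasier, Tomasi and Wank proved that their relaxed Kačanov iteration for the $p$-Poisson problem, $1<p<2$, has energy error $O(n^{-\gamma})$ after $n$ linear solves. Their exponent $\gamma<1/2$ is not explicit, and they assume higher integrability of the gradient. We change the rule for the weights and obtain the rate $n^{-2p/(2-p)}$ for every right-hand side in $W^{-1,p'}$, uniformly over shape-regular finite element meshes. We also show that their contraction estimate for a fixed relaxation interval has the optimal order. This answers their question on relaxation-independent rates in the negative.

## 1. Introduction

### 1.1 Setting

Let $1<p<2$, $s=2-p$, $p'=p/(p-1)$ and $c_p=\frac1p-\frac12$. Let $\Omega\subset\mathbb R^d$ be a bounded Lipschitz domain. Functions may be scalar or vector-valued, and are extended by zero outside $\Omega$.

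Every $f\in W^{-1,p'}(\Omega)$ has the form $f=-\operatorname{div}F$ with $F\in L^{p'}$. We take any such $F\neq0$ as the datum. The solution $u$ of the $p$-Poisson problem minimizes

$$J(v)=\int_\Omega \tfrac1p|\nabla v|^p-F\cdot\nabla v$$

over $W_0^{1,p}(\Omega)$. As in [DFTW], put

$$j(t,a)=\tfrac12a^{-s}t^2+c_pa^p,\qquad J(v,a)=\int_\Omega j(|\nabla v|,a)-F\cdot\nabla v .$$

A *solve* with weight $a$, where $a$ is bounded above and away from zero, computes the minimizer $v$ of $J(\cdot,a)$:

$$\int_\Omega a^{-s}\nabla v\cdot\nabla\xi=\int_\Omega F\cdot\nabla\xi\qquad\text{for all test functions }\xi. \tag{1}$$

For an interval $I=[\varepsilon_-,\varepsilon_+]\subset(0,\infty)$, let $\hat t$ be the point of $I$ nearest to $t$, and set

$$\Phi_I(t)=j(t,\hat t)=\min_{a\in I}j(t,a),\qquad J_I(v)=\int_\Omega\Phi_I(|\nabla v|)-F\cdot\nabla v,\qquad \kappa=(\varepsilon_+/\varepsilon_-)^s .$$

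Then $J_I\ge J$. Let $u_I$ minimize $J_I$, and write $E_I(v)=J_I(v)-J_I(u_I)$. The *relaxed Kačanov iteration* obtains $v_{n+1}$ from (1) with $a=\widehat{|\nabla v_n|}$.

### 1.2 Previous results

The main theorem of [DFTW] uses the intervals $I_n=[(n+1)^{-\alpha},(n+1)^\beta]$ with $\alpha,\beta>0$ and $\alpha+\beta\le1/s$. It assumes $\nabla u\in L^{q,\infty}$ for some $q>p$, and concludes

$$J_{I_n}(v_n)-J(u)\le Cn^{-1/c_3}$$

with a non-explicit constant $c_3>2$.

For fixed $I$, the same paper proves $E_I(v_n)\le(1-c/\kappa)^nE_I(v_0)$. Its "peak function" example leaves open whether $E_I(v_n)\le c_I(1-\delta)^n$ holds with $\delta$ independent of $I$.

The subsequent results known to me are the following.

- Estimates of the same type hold for dual iterations [BDS, St].
- In a fixed finite-dimensional space, Heid and Süli [HS] obtain an asymptotic contraction factor independent of $I$. Their remainder term depends on the space.
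- Zampini, Boffi, Dovletov and Markowich [ZBDM] prove exponential convergence of an implicit minimizing-movement scheme for the weights, for $4/3\le p\le4$. They do not analyze convergence of their fully discrete schemes.
- Algorithms for $\ell_p$ regression [AKPS, ENV] depend logarithmically on the accuracy. Their bounds on the number of solves grow like a power of the problem size, so they are not uniform in the mesh.

Two stronger benchmarks follow from known tools. Put

$$\gamma_q=\frac{p}{2-p}\Bigl(1-\frac pq\Bigr).$$

Optimizing the argument of [DFTW] gives every exponent below $\gamma_q$, and their theorem cannot hold with an exponent above $\gamma_q$ (Section 6). Applying Nesterov's method [N] to $J_I$ in $W_0^{1,2}$ replaces $\kappa$ by $\sqrt\kappa$ and leads to the exponent $2\gamma_q$. Both exponents tend to zero as $q\downarrow p$.

### 1.3 New results

Let $M$ be the uncentered Hardy–Littlewood maximal operator. Put $\ell=(1+p)/2$ and $\mathcal E=\|F\|_{p'}^{p'}$. We make two changes to the weights: the lower cut-off varies in space, and the weights remember earlier iterates.

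**Algorithm.** Start with $v=0$ and $\varepsilon=1$, and repeat the following *stage*.

1. Set $b=\bigl(M[(|\nabla v|+|F|^{1/(p-1)})^\ell]\bigr)^{1/\ell}$. Choose any $\Lambda>0$ so large that
$$\int_{\Omega\cap\{b>\Lambda\}}\bigl(b^p+\Lambda^{-s}|\nabla v|^2\bigr)\le\varepsilon^p\mathcal E, \tag{2}$$
and put $b_\Lambda=\min\{b,\Lambda\}$.
2. Set $a_0=\min\{2\Lambda,\max\{|\nabla v|,\varepsilon b_\Lambda\}\}$ and $N=\lceil\varepsilon^{-s/2}\rceil$. For $k=0,\dots,N-1$, let $v_{k+1}$ solve (1) with weight $a_k$, and set
$$a_{k+1}=\min\{2\Lambda,\max\{a_k,|\nabla v_{k+1}|\}\}.$$
3. Let $v^+$ have the least energy $J$ among $v,v_1,\dots,v_N$. If $J(v)-J(v^+)\le\varepsilon^p\mathcal E$, halve $\varepsilon$. Replace $v$ by $v^+$.

Since $\inf_\Omega b>0$, every solve is uniformly elliptic and all iterates lie in $W_0^{1,2}$. Since also $b\in L^p$, condition (2) holds for large $\Lambda$. The algorithm uses no unknown constants.

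**Theorem 1.** *Let $\bar v_n$ be the output of the last stage completed within $n$ solves. For every $F\in L^{p'}$ and $n\ge1$,*

$$J(\bar v_n)-J(u)\le C\,\|F\|_{p'}^{p'}\,n^{-\frac{2p}{2-p}},\qquad \|\nabla(\bar v_n-u)\|_p\le C\,\|F\|_{p'}^{\frac1{p-1}}\,n^{-\frac p{2-p}} .$$

*The constant depends only on $p$, $\Omega$ and the number of components. Only $O(\log(n+1))$ maximal functions are computed.*

*The same holds if $\Omega$ is polyhedral and $W_0^{1,p}$ is replaced by a conforming Lagrange finite element space $X_h$ on a simplicial mesh, with $u$ the discrete minimizer. The constant then depends also on the polynomial degree and the shape regularity, but not otherwise on the mesh.*

Thus the regularity hypothesis is removed, and the exponent is always greater than $2$. It exceeds $2\gamma_q$ for every finite $q$. It equals the limit of $2\gamma_q$ as $q\to\infty$, which corresponds to bounded gradients. I do not claim that it is optimal among all methods.

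The second theorem shows that memory gives a real gain over the original iteration.

**Theorem 2.** *There are $c,L>0$, depending only on $p$, such that the following hold for every fixed interval $I$.*

*(a) Let $v\in W_0^{1,2}$ and $a_0=\widehat{|\nabla v|}$. Perform $\lceil\sqrt\kappa\rceil$ solves with $a_{k+1}=\max\{a_k,\widehat{|\nabla v_{k+1}|}\}$. Then $\min_kE_I(v_k)\le(1-c)E_I(v)$.*

*(b) Let $d\ge2$ and $\kappa\ge12$. For every $\Omega$ and $n\ge1$ there is a scalar problem, with $F\in L^\infty$ and Lipschitz $v_0$, for which the relaxed Kačanov iteration satisfies*
$$E_I(v_n)\ge c\,e^{-Ln/\kappa}E_I(v_0)>0 .$$

*(c) Let $d\ge2$ and $\kappa\ge12$. On a bounded open set that is a countable union of disjoint balls, there are a single $F\in L^{p'}$, a single $v_0\in W_0^{1,2}$ and $c_I>0$ such that the relaxed Kačanov iteration satisfies $E_I(v_n)\ge c_I\,n^{-2d}e^{-Ln/\kappa}$ for all $n\ge1$.*

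By (b), the factor $1-c/\kappa$ of [DFTW] has the optimal order on every domain. That paper allows arbitrary bounded open sets. So (c) answers its question negatively, even if the prefactor may depend on the data.

**Sources of the ideas.** Monotone weight updates, with large updates charged to the energy, come from algorithms for flows and regression [CKMST, EV, AKPS, ENV]. Section 3 combines Lipschitz truncation with the dyadic scheme of atomic decompositions. Maximal-function weights have been used together with Lipschitz truncation in the theory of very weak solutions [BuDS]. Straszak and Vishnoi [SV] observed, for $p=1$, that reweighting can stall after producing an exact zero. Section 5 produces such zeros repeatedly by means of laminates.

## 2. Solves with memory

Fix $I$ and write $\Phi=\Phi_I$. Constants in this section depend only on $p$. We have $\Phi'(t)=\hat t^{-s}t$ and $\Phi''(t)\ge(p-1)\hat t^{-s}$ almost everywhere. In particular,

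$$E_I(v)\ge\tfrac{p-1}2\,\varepsilon_+^{-s}\,\|\nabla(v-u_I)\|_2^2. \tag{3}$$

For $a\in I$ and $y,t\ge0$, define

$$D(y,a)=j(y,a)-\Phi(y)\ge0,\qquad \Gamma(t,y,a)=j(y,a)+a^{-s}y(t-y)-\Phi(t).$$

**Lemma 3.** *If $\hat y\le2a$, then $\Gamma\le CD$. If $\hat y>2a$, then $a^{-s}y^2\le CD$ and $\Gamma\le a^{-s}yt$.*

*Proof.* Put $w=a^{-s}$ and $\hat w=\hat y^{-s}$. We have

$$D=\frac s2\int_{\hat y}^ax^{-s-1}(x^2-y^2)\,dx .$$

If $a>\hat y$ then $y\le\hat y$, and if $a<\hat y$ then $y\ge\hat y$. So on the interval of integration, $x^2-y^2$ has the sign of $a-\hat y$, and

$$|x^2-y^2|\ge y^2|(x/\hat y)^2-1|\ge y^2|(x/\hat y)^s-1| .$$

Substituting $\omega=x^{-s}$ gives

$$D\ge\frac{y^2}2\Bigl|\int_{\hat w}^w\frac{|\omega-\hat w|}{\omega}\,d\omega\Bigr|\ge\frac{y^2(w-\hat w)^2}{4\max\{w,\hat w\}} . \tag{4}$$

Suppose $\hat y>2a$. Then $\hat w<2^{-s}w$, so (4) gives $wy^2\le CD$. Also $y>a$, and hence

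$$\Gamma=c_pa^p-\tfrac12wy^2+wyt-\Phi(t)\le wyt .$$

Suppose $\hat y\le2a$. The function $\Gamma$ is concave in $t$, so it suffices to consider its maximizer $t$. This satisfies $\Phi'(t)=wy\le2^s\Phi'(y)$. Since $\Phi'(\lambda y)\ge\lambda^{p-1}\Phi'(y)$ for $\lambda\ge1$, we get $t\le Cy$. Therefore $\Phi''\ge c\hat w$ between $y$ and $t$, and

$$\Gamma\le D+(w-\hat w)y(t-y)-c\hat w(t-y)^2\le D+C\,\frac{y^2(w-\hat w)^2}{\hat w}.$$

As $w\le2\hat w$, the claim follows from (4). ∎

**Lemma 4.** *Let $Y$ be a closed subspace of $W_0^{1,2}$ and $v\in Y$. Let $a_0:\Omega\to I$ be measurable with $a_0\ge\widehat{|\nabla v|}$. For $k=0,\dots,N-1$, let $v_{k+1}$ solve (1) in $Y$ with weight $a_k$, and let $a_{k+1}=\max\{a_k,\widehat{|\nabla v_{k+1}|}\}$. Put*

$$\Delta=J(v,a_0)-\min_{1\le k\le N}J_I(v_k).$$

*Then, for every $z\in Y$,*

$$J_I(v)-J_I(z)\le C\Delta+\frac CN\Bigl(\Delta\int_\Omega a_0^{-s}|\nabla(z-v)|^2\Bigr)^{1/2}.$$

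*Proof.* Write $v_0=v$ and

$$y_k=|\nabla v_{k+1}|,\quad w_k=a_k^{-s},\quad D_k=D(y_k,a_k),\quad G_k=J(v_{k+1},a_k),\quad S_k=\{\hat y_k>2a_k\}.$$

We have $G_k\le J(v_k,a_k)$ and $J(v_{k+1},a_{k+1})=G_k-\int_{\{\hat y_k>a_k\}}D_k$. Telescoping and using $J(v_N,a_N)\ge J_I(v_N)$, we obtain

$$\sum_k\int_{S_k}D_k\le\Delta,\qquad \int_\Omega D_k=G_k-J_I(v_{k+1})\le\Delta,\qquad J_I(v)\le G_k+\Delta. \tag{5}$$

Testing (1) with $z-v_{k+1}$ gives

$$G_k-J_I(z)\le\int_\Omega\Gamma(|\nabla z|,y_k,a_k).$$

On $S_k$ we have $a_0\le a_k<\varepsilon_+$, so $|\nabla v|\le a_0\le y_k$. Hence $|\nabla z|\le y_k+|\nabla(z-v)|$ there. Lemma 3 and (5) now yield

$$J_I(v)-J_I(z)\le C\Delta+\int_{S_k}w_ky_k|\nabla(z-v)|. \tag{6}$$

They also yield $\sum_k\int_{S_k}w_ky_k^2\le C\Delta$.

At each point the sequence $a_k$ is nondecreasing, and $a_{k+1}>2a_k$ on $S_k$. Therefore

$$\sum_kw_k\mathbf 1_{S_k}\le\frac{w_0}{1-2^{-s}} .$$

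Average (6) over $k$ and apply the Cauchy–Schwarz inequality in $(k,x)$. ∎

**Proof of Theorem 2(a).** Take $z=u_I$ and put $E=E_I(v)$. By (3), $\int a_0^{-s}|\nabla(z-v)|^2\le C\kappa E$. Lemma 4 gives $E\le C\Delta+C\sqrt{\Delta E}$, so $E\le C\Delta$. Here $\Delta=E-\min_kE_I(v_k)$. ∎

## 3. A decomposition relative to a weight

We use three standard facts.

- **Lipschitz truncation** ([AF, DKS]; see [DFTW, §3]). For $\phi\in W_0^{1,p}(\Omega)$ and $k\in\mathbb Z$ there is a $C2^k$-Lipschitz function $T_k\phi$ on $\mathbb R^d$ that vanishes outside $\Omega$ and equals $\phi$ almost everywhere outside $O_k=\{M\nabla\phi>2^k\}$.
- **Coifman–Rochberg** [CR]. If $0\le g\in L^p(\mathbb R^d)$ and $b=(Mg^\ell)^{1/\ell}$, then $Mb\le Ab$ almost everywhere, with $A=A(d,p)\ge1$. Moreover $g\le b$ almost everywhere, and $\|b\|_p\le C\|g\|_p$ by the maximal theorem.
- **Scott–Zhang** [SZ]. There is a linear projection $\Pi:W_0^{1,1}\to X_h$ with $\|\nabla\Pi\xi\|_{L^\infty(T)}\le C|\omega_T|^{-1}\int_{\omega_T}|\nabla\xi|$ for each element $T$ and its patch $\omega_T$.

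Let $X$ denote either $W_0^{1,p}(\Omega)$ or $X_h$. In this section and the next, constants have the dependence stated in Theorem 1.

**Lemma 5.** *Let $0\le b\in L^p(\mathbb R^d)$ satisfy $Mb\le Ab$ almost everywhere. Let $\phi\in X$, $\lambda\ge4A^2$ and $H=\int_{\{|\nabla\phi|>b\}}|\nabla\phi|^p$. Then $\phi=\psi+\zeta$ with $\psi,\zeta\in X$ and*

$$|\nabla\psi|\le C\lambda b,\qquad \int|\nabla\zeta|^p\le CH,\qquad \int b^{p-1}|\nabla\zeta|\le C\lambda^{1-p}H .$$

*The constant $C$ does not depend on $\lambda$.*

*Proof.* First let $X=W_0^{1,p}$. Setting $b=\infty$ on a null set, we may assume that $Mb\le Ab$ everywhere.

The function $\pi_k=T_{k+1}\phi-T_k\phi$ is $C_02^k$-Lipschitz for some constant $C_0$. It vanishes outside $\Omega$, and almost everywhere outside $O_k$. Since $\sum_k2^k\mathbf 1_{O_k}\le2M\nabla\phi\in L^p$, dominated convergence gives $\phi=\sum_{k\in\mathbb Z}\pi_k$ in $W_0^{1,p}$.

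The set $N_k=\{x\in\mathbb R^d:\lambda b(x)\le2^k\}$ is nonempty because $b\in L^p(\mathbb R^d)$. Let $\psi_k(x)$ be the nearest-point projection of $\pi_k(x)$ onto the closed ball with center $0$ and radius $C_02^k\operatorname{dist}(x,N_k)$. Put $\zeta_k=\pi_k-\psi_k$.

Both $\psi_k$ and $\zeta_k$ are $C2^k$-Lipschitz and vanish wherever $\pi_k$ does. Hence $\psi=\sum\psi_k$ and $\zeta=\sum\zeta_k$ converge in $W_0^{1,p}$. As $\psi_k=0$ on $N_k$,

$$|\nabla\psi|\le C\sum_{2^k<\lambda b}2^k\le C\lambda b .$$

To estimate $\zeta$, put

$$U_k=\{\zeta_k\ne0\},\qquad h=|\nabla\phi|\mathbf 1_{\{|\nabla\phi|>b\}},\qquad m_k=|\{Mh>2^{k-1}\}| .$$

For $x\in U_k$, let $B$ be the open ball with center $x$ and radius $|\pi_k(x)|/(C_02^k)$. The function $\pi_k$ has no zero in $B$. So $B\subset\Omega$, and $B\subset O_k$ up to a null set. The radius exceeds $\operatorname{dist}(x,N_k)$, so $B$ meets $N_k$. Consequently, the averages of $b$ over $B$ and over $5B$ are at most $A2^k/\lambda$.

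By Chebyshev's inequality, $Ab\le2^{k-1}$ on at least half of $B$. Since $M\nabla\phi\le Ab+Mh$, it follows that $Mh>2^{k-1}$ on at least half of $B$.

By Vitali's lemma there are disjoint balls $B_i$ of this kind with $U_k\subset\bigcup5B_i$. They satisfy $\sum|5B_i|\le Cm_k$. Using Jensen's inequality for the exponent $p-1<1$, we get

$$|U_k|\le Cm_k,\qquad \int_{U_k}b^{p-1}\le C(2^k/\lambda)^{p-1}m_k .$$

Now $|\nabla\zeta|\le C\sum2^k\mathbf 1_{U_k}$. A sum of distinct powers of two is at most twice its largest term, so also $|\nabla\zeta|^p\le C\sum2^{kp}\mathbf 1_{U_k}$. Both estimates for $\zeta$ follow from

$$\sum_k2^{kp}m_k\le C\|Mh\|_p^p\le CH .$$

For $X=X_h$, use $\phi=\Pi\psi+\Pi\zeta$. The first two estimates persist because $|\nabla\Pi\xi|\le CM\nabla\xi$. The average of $b$ over $\omega_T$ is at most $C\inf_{\omega_T}b$, so Jensen's inequality gives

$$\int_Tb^{p-1}|\nabla\Pi\zeta|\le C\int_{\omega_T}b^{p-1}|\nabla\zeta| .$$

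Summing over $T$ proves the third estimate. ∎

## 4. Proof of Theorem 1

Let $u$ minimize $J$ over $X$.

**Proposition 6.** *If a stage starts from $v$ with $J(v)\le0$ and $0<\varepsilon\le1$, then*

$$J(v)-J(u)\le C_*\bigl(J(v)-J(v^+)+\varepsilon^p\mathcal E\bigr).$$

*Proof.* Put $E=J(v)-J(u)$, $\tau=\varepsilon^p\mathcal E$ and $\phi=u-v$. We may assume $\tau\le\eta E$ for a small constant $\eta\le1$ fixed below, since otherwise there is nothing to prove.

From $J(v)\le0$ we get $\|\nabla v\|_p^p\le C\mathcal E$, and hence $\|b\|_p^p\le C\mathcal E$. Define

$$\mathcal Q(\xi)=\int_\Omega(|\nabla v|+|\nabla\xi|)^{-s}|\nabla\xi|^2 .$$

We use the standard equivalence (see [DE] or the appendix of [DFTW])

$$\tfrac1p|P+Q|^p-\tfrac1p|P|^p-|P|^{p-2}P\cdot Q\simeq(|P|+|Q|)^{-s}|Q|^2 .$$

Together with $J'(u)=0$ on $X$ and $|\nabla u|+|\nabla\phi|\simeq|\nabla v|+|\nabla\phi|$, it gives

$$\mathcal Q(\phi)\le CE,\qquad J(v+\xi)\le J(v)+J'(v)\xi+C\mathcal Q(\xi). \tag{7}$$

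Directly from the definition, $\mathcal Q(\xi)\le\|\nabla\xi\|_p^p$, $\mathcal Q(\xi_1-\xi_2)\le4(\mathcal Q(\xi_1)+\mathcal Q(\xi_2))$, and $\mathcal Q(\theta\xi)\le\theta^p\mathcal Q(\xi)$ for $0\le\theta\le1$.

*Step 1: a descent direction dominated by $b_\Lambda$.* The function $b_\Lambda$ satisfies $Mb_\Lambda\le Ab_\Lambda$. Since $b\ge|\nabla v|$, (2) and (7) give

$$\int_{\{|\nabla\phi|>b_\Lambda\}}|\nabla\phi|^p\le2\mathcal Q(\phi)+\tau\le CE .$$

Apply Lemma 5 with $b_\Lambda$ to obtain $\phi=\psi+\zeta$. Then $\mathcal Q(\psi)\le CE$.

Both $|\nabla v|^{p-1}$ and $|F|$ are at most $b^{p-1}$. Using Hölder's inequality and (2) on $\{b>\Lambda\}$, we obtain

$$|J'(v)\zeta|\le2\int b_\Lambda^{p-1}|\nabla\zeta|+2\tau^{1/p'}\|\nabla\zeta\|_p\le C(\lambda^{1-p}+\eta^{1/p'})E .$$

Fix $\lambda$ large and $\eta$ small so that this is at most $E/2$. Convexity gives $J'(v)\phi\le-E$, so $J'(v)\psi\le-E/2$. By (7),

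$$J(v+\theta\psi)\le J(v)-\theta E/2+C\theta^pE .$$

Since $p>1$, there is a constant $\theta\in(0,1]$ for which $z=v+\theta\psi$ satisfies

$$J(z)\le J(v)-\theta E/4,\qquad |\nabla(z-v)|\le b_\Lambda . \tag{8}$$

In particular, $z\in Y:=X\cap W_0^{1,2}$.

We have $a_0\ge\varepsilon b_\Lambda$, and $|\nabla v|+|\nabla(z-v)|\le2b_\Lambda$ on $\{b\le\Lambda\}$. Using (2) on the complement, we find

$$\int_\Omega a_0^{-s}|\nabla(z-v)|^2\le\varepsilon^{-s}\bigl(2\mathcal Q(\theta\psi)+\tau\bigr)\le C\varepsilon^{-s}E\le CN^2E . \tag{9}$$

*Step 2: the cost of the cut-offs.* Let $I=[\varepsilon\inf_\Omega b_\Lambda,\,2\Lambda]$. For $\xi\in\{v,z\}$, put $a[\xi]=\min\{2\Lambda,\max\{|\nabla\xi|,\varepsilon b_\Lambda\}\}$, so that $a[v]=a_0$. We claim that

$$J_I(\xi)\le J(\xi,a[\xi])\le J(\xi)+C\tau . \tag{10}$$

The first inequality holds because $a[\xi]$ takes values in $I$. For the second, the integrands differ only in two cases.

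- Where $|\nabla\xi|<\varepsilon b_\Lambda$, the difference is at most $c_p\varepsilon^pb^p$.
- Where $|\nabla\xi|>2\Lambda$, (8) implies $b\ge|\nabla v|>\Lambda$ and $|\nabla\xi|\le2|\nabla v|$. The difference is then at most $2\Lambda^{-s}|\nabla v|^2$.

Now (10) follows from $\|b\|_p^p\le C\mathcal E$ and (2).

*Step 3: conclusion.* The solves in the stage are exactly those of Lemma 4 for this $I$. By (10) and $J_I\ge J$,

$$\Delta\le J(v)-J(v^+)+C\tau .$$

Lemma 4 and (8)–(10) give

$$\theta E/4-C\tau\le J_I(v)-J_I(z)\le C\Delta+C\sqrt{\Delta E}.$$

Thus $E\le C(\Delta+\tau)$. ∎

**Proof of Theorem 1.** The energy never increases from stage to stage, so $J(v)\le J(0)=0$ throughout. Call the stages with $\varepsilon=2^{-m}$ *level $m$*.

On entering level $m$, the error is at most $C_12^{-mp}\mathcal E$ for a fixed $C_1$. For $m=0$ this follows from $-J(u)\le\mathcal E/p'$. For $m\ge1$ it follows from Proposition 6, applied to the stage that halved $\varepsilon$.

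Each stage of level $m$ that does not halve $\varepsilon$ lowers $J$ by more than $2^{-mp}\mathcal E$. So each level has at most $C_1+1$ stages, and levels $0,\dots,m$ together use at most $C2^{ms/2}$ solves.

If solve number $n+1$ belongs to level $m$, then $n\le C2^{ms/2}$, and

$$J(\bar v_n)-J(u)\le C_12^{-mp}\mathcal E\le C\mathcal E\,n^{-2p/s}.$$

Level $m$ uses at least $2^{ms/2}$ solves, so there have been $O(\log(n+1))$ stages.

Finally, take $v=\bar v_n$ and $\phi=u-v$. Hölder's inequality and (7) give

$$\|\nabla\phi\|_p^2\le\mathcal Q(\phi)\,\bigl\||\nabla v|+|\nabla\phi|\bigr\|_p^s\le C\,(J(v)-J(u))\,\mathcal E^{s/p}.$$

This proves the second estimate. ∎

## 5. The iteration without memory: proof of Theorem 2(b), (c)

Fix $n\ge1$ and put $\rho=1/\kappa\le1/12$. We first construct a slowly converging series–parallel network, and then realize it as a laminate in $\Omega$. On most of the network the gradient vanishes at least every second step. This repeatedly resets the weight to $\varepsilon_-$.

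### 5.1 Networks

Vectors are indexed by $t=1,\dots,n+1$. The indices $t\le n$ represent the iterates. The index $n+1$, also written $*$, represents the exact solution. Products of vectors are componentwise, $|\cdot|$ is the maximum norm, and $\mathbf 1=(1,\dots,1)$.

An *atom* is a pair of vectors $(g,\sigma)$, representing gradients and fluxes, with two properties:

- Each $g_t$ is zero or has modulus at least $\rho$.
- We have $g_t=r_t\sigma_t$, where $r_1\in\{\rho,1\}$ and $r_*=1$. For $2\le t\le n$, $r_t=\rho$ if $g_{t-1}=0$, and $r_t=1$ otherwise.

A *network* has a value $(g,\sigma)$ and carries a finitely supported probability distribution on atoms. Each atom is a network whose value is the atom itself. Further networks arise by finitely many operations of two kinds:

- Add a multiple of $\mathbf 1$ to the $\sigma$-component of the value, leaving the distribution unchanged.
- Take a convex combination, of both values and distributions, of two networks whose values have the same $\sigma$ (series) or the same $g$ (parallel).

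Let $\mathcal C(g,\sigma)\in[0,\infty]$ be the infimum, over networks with value $(g,\sigma)$, of the mean of $|g_*|^{p'}$ over the atoms. Then $\mathcal C$ is convex in $g$, convex in $\sigma$, and invariant under $\sigma\mapsto\sigma+c\mathbf 1$. On atoms, $\mathcal C\le|g_*|^{p'}$.

Define $Z^0=\mathbf 1$ and $Z^1=(\rho,1,\dots,1)$. For $2\le m\le n$, define the following numbers, whose dependence on $m$ we suppress:

$$\delta_k=\tfrac\rho4(1-\rho)^{m-k}\quad(1\le k<m),\qquad \omega_t=\sum_{k<t}\delta_k\le\tfrac14\quad(t\le m),\qquad \delta_\infty=1-\omega_m .$$

Let $\chi$ be the harmonic mean of $\delta_{m-1}+\delta_\infty\rho$ and $\delta_{m-1}+\delta_\infty$. Then $\frac34\rho\le\chi\le\frac52\rho$. Set

$$Z^m_t=\omega_t\quad(t<m),\qquad Z^m_m=\omega_{m-1}+\chi,\qquad Z^m_t=1\quad(t>m).$$

Increasing $m$ by one multiplies each $\omega_t$ by $1-\rho$. It follows that, for $1\le m\le n$,

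$$(Z^{m-1}-Z^m)_t=0\ \ (t>m),\qquad (Z^{m-1}-Z^m)_m\ge\tfrac12,\qquad |(Z^{m-1}-Z^m)_t|\le3\rho\ \ (t<m). \tag{11}$$

**Lemma 7.** *There is $L=L(p)$ such that the following holds with $K_m=2\cdot4^{p'}e^{L\rho m}$. If $0\le m\le n$, $R\ge1$, $|\sigma|,|\eta|\le R$ and $\eta_t=0$ for $t\ge m$, then*

$$\mathcal C(Z^m\sigma+\rho\eta,\sigma)\le K_mR^{p'} .$$

*Proof.* Put $\sigma^\pm=\sigma\pm3R\mathbf 1$. By convexity in $g$ and shift invariance, the left side is at most $\frac12\sum_\pm\mathcal C(Z^m\sigma^\pm+\rho\eta,\sigma^\pm)$. It therefore suffices to prove the bound for vectors $\sigma$ with

$$2\le|\sigma_t|\le4R\qquad\text{for all }t. \tag{12}$$

For $m=0,1$ we have $\eta=0$, and under (12) the pair is an atom. Now let $m\ge2$ and assume the lemma for all smaller indices. Constants $C$ below depend only on $p$, and in particular not on $L$.

Steps 1 and 2 give sufficient conditions for

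$$\mathcal C(g,\sigma)\le CK_kR^{p'}, \tag{13}$$

where $1\le k<m$ and $R\ge1$ are arbitrary, and $(g,\sigma)$ is any pair with $|g|,|\sigma|\le R$.

*Step 1. Estimate (13) holds if $g_t=\sigma_t$ for $t>k$, while $\sigma_t=0$ and $|g_t|\le\rho R$ for $t\le k-3$.*

Let $\bar Z$ be the average of $Z^i$ over $\mathcal I=\{\max(k-3,0),\dots,k\}$. The vector $g-\bar Z\sigma$ vanishes for $t>k$. Its entries are bounded by $2R$, and by $\rho R$ for $t\le k-3$. By (11), back substitution at $t=k,k-1,k-2$ gives

$$g-\bar Z\sigma=\sum_{i=\max(k-2,1)}^k\lambda_i(Z^{i-1}-Z^i)+\rho\eta',$$

where $|\lambda_i|,|\eta'|\le CR$ and $\eta'_t=0$ for $t>k-3$.

Thus $g$ is the average over $i\in\mathcal I$ of vectors $Z^i(\sigma+c_i\mathbf 1)+\rho\eta^i$. Here $|c_i|\le CR$, $\eta^k=|\mathcal I|\eta'$, and $\eta^i=0$ for $i<k$. Convexity in $g$, shift invariance and the induction hypothesis give (13).

*Step 2. Estimate (13) holds under the following two conditions.*

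- *For $t>k$, we have $g_t=\sigma_t$ and $|\sigma_t|\ge\rho$.*
- *For $t\le k-2$, we have $g_t=2\rho\sigma_t$. Each such $\sigma_t$ is zero or has modulus at least $1$, and no two consecutive ones are nonzero.*

Write $g$ as the average of two vectors $\tilde g$, obtained by adding $\pm3\rho R$ at $t=k-2$ and $\pm2R$ at $t=k-1,k$. Indices below $1$ are ignored. The modified entries have modulus at least $\rho$.

Complete each $\tilde g$ to an atom $(\tilde g,\sigma')$, taking $r_1=\rho$ if $k\ge3$ and $r_1=1$ otherwise. Then

$$\sigma'_t=2\sigma_t\ \ (t\le k-3),\qquad |\sigma'_{k-2}|\le5R,\qquad \sigma'_t=\tilde g_t\ \ (t\ge k-1).$$

Hence Step 1 applies to $(\tilde g,2\sigma-\sigma')$ with $7R$ in place of $R$. Also $\mathcal C(\tilde g,\sigma')\le R^{p'}$. Convexity in $\sigma$, and then in $g$, gives (13).

*Step 3: the induction step.* Return to $\sigma$ satisfying (12) and to $\eta$ as in the lemma. Let $\xi_1,\dots,\xi_{m-1}$ be independent and uniform on $\{0,1\}$, and put $\xi_m=\frac12$. Let $r=\rho$ if $\xi_{m-1}=0$, and $r=1$ otherwise. Define random vectors $S$ and $G$ by

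$$
\begin{aligned}
S_t&=4\xi_t(1-\xi_{t+1})\sigma_t, & G_t&=\rho S_t && (t<m),\\
S_m&=\frac{\chi\,\sigma_m}{\delta_{m-1}+\delta_\infty r}, & G_m&=rS_m,\\
S_t&=\sigma_t, & G_t&=\sigma_t && (t>m).
\end{aligned}
$$

Then $\mathbb ES=\sigma$ and $|S|\le16R$. No two consecutive entries among $S_1,\dots,S_{m-1}$ are nonzero. Moreover, $G_{m-1}=0$ exactly when $\xi_{m-1}=0$, and

$$|S_m|\ge|G_m|\ge\frac{2\chi r}{\rho/4+r}\ge\rho .$$

So $(G,S)$ is always an atom, with $r_1=\rho$.

Let $S^k=\mathbb E[S\mid\xi_1,\dots,\xi_k]$, so that $S^0=\sigma$ and $S^{m-1}=S$. For $t<k$ we have $S^k_t=S_t$. For $t>k$ we have $S^k_t=\sigma_t$, with the single exception $S^{m-1}_m=S_m$.

For $1\le k<m$, define a random vector $h^k$ as follows. Put

$$h^k_t=2\rho S_t\quad(t\le k-2),\qquad h^k_t=S^k_t\quad(t>k).$$

It remains to define the entries with $t\in\{k-1,k\}$. For each $t<m$, let $k(t)=\min\{t+1,m-1\}$ and set

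$$\delta_{k(t)}h^{k(t)}_t=\rho\eta_t-\rho\Bigl(\delta_\infty+2\sum_{t+2\le k<m}\delta_k\Bigr)S_t .$$

Set all other remaining entries to zero. Then $h^k$ depends only on $\xi_1,\dots,\xi_k$, and $|h^k|\le CR(1-\rho)^{k-m}$. The pair $(h^k,S^k)$ satisfies the two conditions of Step 2. Checking the cases $t<m$, $t=m$ and $t>m$ shows that

$$\sum_{k<m}\delta_kh^k+\delta_\infty G=Z^m\sigma+\rho\eta=:g$$

for every outcome.

Put

$$U^k=\frac{g-\sum_{i\le k}\delta_ih^i}{1-\omega_{k+1}}\qquad(0\le k<m).$$

Then $U^0=g$, $U^{m-1}=G$, and $U^k$ depends only on $\xi_1,\dots,\xi_k$. Apply the conditional Jensen inequality in $\sigma$, and then convexity in $g$:

$$(1-\omega_k)\,\mathbb E\,\mathcal C(U^{k-1},S^{k-1})\le(1-\omega_k)\,\mathbb E\,\mathcal C(U^{k-1},S^k)\le\delta_k\,\mathbb E\,\mathcal C(h^k,S^k)+(1-\omega_{k+1})\,\mathbb E\,\mathcal C(U^k,S^k).$$

Iterate this inequality, and use Step 2 and $(1-\rho)^{-1}\le e^{2\rho}$. For $L>2p'$ we obtain

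$$\mathcal C(g,\sigma)\le(4R)^{p'}+CR^{p'}\rho\sum_{k<m}e^{2p'\rho(m-k)}K_k\le K_mR^{p'}\Bigl(\frac12+\frac C{L-2p'}\Bigr).$$

The choice $L=2p'+2C$ completes the induction. ∎

### 5.2 Realization in $\Omega$

Apply Lemma 7 with $m=n$, $\sigma=\mathbf 1$ and $\eta=0$, and then shift $\sigma$. This gives a network with value $(Z^n,0)$ whose atoms have mean $|g_*|^{p'}$ at most $2K_n$. The mean of $g$ over the atoms is $Z^n$, so the mean of $(g_*-g_n)^2$ is at least $1/4$.

Combine this network, its negative, and the zero atom in series, with weights $\frac1{2K_n}$, $\frac1{2K_n}$ and $1-\frac1{K_n}$. The result has value $(0,0)$, and its atoms satisfy

$$\mathbb E|g_*|^{p'}\le2,\qquad \mathbb E(g_*-g_n)^2\ge\frac1{4K_n}. \tag{14}$$

Add a coordinate $g_0$, initially zero throughout the network. Split each atom with $r_1=1$ in series into two halves with $g_0=\pm\rho$.

To each pair $(g,\sigma)$ associate the matrix with rows

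$$g_te_1^T\quad(t=0,\dots,n,*),\qquad (\sigma_t-\sigma_*)e_2^T\quad(t=1,\dots,n).$$

Shifts leave this matrix unchanged. Series and parallel combinations join matrices whose difference has rank at most one. The matrices of the atoms therefore form a laminate of finite order with barycenter zero.

We use the standard realization lemma [MŠ, Lemma 3.2]. Let $\sum_i\lambda_i\delta_{A_i}$ be a laminate of finite order with barycenter zero. For every small $\delta>0$ there is a Lipschitz map vanishing on $\partial\Omega$ whose gradient lies within $\delta$ of $A_i$ on a set of measure $\lambda_i|\Omega|$, for each $i$.

Denote the components of this map by $V_0,\dots,V_n,V_*$ and $\Psi_1,\dots,\Psi_n$. The fields

$$T_t=(\partial_2\Psi_t,-\partial_1\Psi_t,0,\dots,0)$$

are divergence free, and they lie within $O(\delta)$ of $(\sigma_t-\sigma_*)e_1$.

Let $w(P)=\widehat{|P|}^{\,-s}$, which is bounded and Lipschitz, and put $\mu=\varepsilon_+/\rho$. On every atom, each $\mu|g_t|$ is zero or at least $\varepsilon_+$. Therefore

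$$w(\mu g_{t-1}e_1)\,g_t=\varepsilon_+^{-s}\sigma_t\quad(1\le t\le n),\qquad w(\mu g_*e_1)\,g_*=\varepsilon_+^{-s}\sigma_* .$$

Define $v_0=\mu V_0$ and $F=w(\mu\nabla V_*)\,\mu\nabla V_*$. Then $u_I=\mu V_*$, and

$$w(\mu\nabla V_{t-1})\,\mu\nabla V_t=F+\mu\varepsilon_+^{-s}T_t+O(\delta)\qquad\text{in }L^\infty .$$

Here $O(\delta)$ may depend on the network and on $I$.

Let $v_t$ be the relaxed Kačanov iterates. Subtract the last identity from (1) and test with $v_t-\mu V_t$. Since $w\ge\varepsilon_+^{-s}$, $w$ is Lipschitz and $\nabla V_t$ is bounded, this gives

$$\|\nabla(v_t-\mu V_t)\|_2\le C'\bigl(\delta+\|\nabla(v_{t-1}-\mu V_{t-1})\|_2\bigr)$$

with $C'$ independent of $\delta$. By induction, $\|\nabla(v_n-\mu V_n)\|_2=O(\delta)$.

Put $W=\varepsilon_+^{-s}\mu^2|\Omega|$. For small $\delta$, (3) and (14) give

$$E_I(v_n)\ge\frac{(p-1)W}{10K_n},\qquad \int_\Omega|F|^{p'}\le3(\varepsilon_+^{-s}\mu)^{p'}|\Omega|,\qquad |\nabla v_0|\le2\varepsilon_+ . \tag{15}$$

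By convexity and (14),

$$E_I(v_0)\le\bigl(J_I'(v_0)-J_I'(u_I)\bigr)(v_0-u_I)=W\,\mathbb E(g_0-g_*)^2+O(\delta)\le3W .$$

The iteration decreases $J_I$, so $E_I(v_0)\ge E_I(v_n)>0$. Since $K_n=2\cdot4^{p'}e^{Ln/\kappa}$, this proves (b).

For (c), take disjoint balls $B_n$ of radius $n^{-2}$ inside a bounded set. On $B_n$, use the data constructed for $n$ steps. By (15), the combined data satisfy $F\in L^{p'}$ and $v_0\in W_0^{1,2}$. The iteration decouples over the balls, and their nonnegative errors add. At step $n$, the ball $B_n$ alone contributes at least $c_In^{-2d}e^{-Ln/\kappa}$. ∎

## 6. The exponent of the original algorithm

This section justifies the benchmark $\gamma_q$ from Section 1.2. Let $p<q<\infty$, $I_n=[(n+1)^{-\alpha},(n+1)^\beta]$ and $\gamma=\min\{\alpha p,\beta(q-p)\}$. Under the constraint $\alpha+\beta\le1/s$, the largest value of $\gamma$ is $\gamma_q$. Let $e_n=J_{I_n}(v_n)-J(u)$ be the error estimated in the main theorem of [DFTW].

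**Proposition 8.** *If $\alpha+\beta<1/s$ and $\nabla u\in L^{q,\infty}$, then $e_n=O(n^{-\gamma})$. For all $\alpha,\beta>0$ there is a problem with $\nabla u\in L^{q,\infty}$ and $e_n\ge cn^{-\gamma}$.*

*Proof.* Section 5 of [DFTW] proves

$$e_{n+1}\le(1-\delta_n)e_n+C\delta_n(n+1)^{-\gamma},\qquad \delta_n=c\,(n+1)^{-(\alpha+\beta)s}<1 .$$

For large $n$ we have $\delta_n/2\ge\gamma/(n+1)$. If $K\ge2C$ and $e_n\le K(n+1)^{-\gamma}$, then

$$e_{n+1}\le K(1-\delta_n/2)(n+1)^{-\gamma}\le K(n+2)^{-\gamma}.$$

This proves the upper bound.

For the lower bound, the equation for $u$ gives, for every $v$ and $I$,

$$J_I(v)-J(u)=\int_\Omega\Phi_I(|\nabla v|)-|\nabla u|^{p-2}\nabla u\cdot\nabla v+\tfrac1{p'}|\nabla u|^p .$$

The integrand is nonnegative by Young's inequality. Where $\nabla u=0$, it is at least $c_p\varepsilon_-^p$. Since $\Phi_I(t)\ge\frac12\varepsilon_+^{-s}t^2$, elsewhere it is at least

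$$|\nabla u|^p\Bigl(\frac1{p'}-\frac12\bigl(\varepsilon_+/|\nabla u|\bigr)^s\Bigr).$$

Choose a radial $u$ with $|\nabla u|=|x-x_0|^{-d/q}$ in a ball about $x_0$ compactly contained in $\Omega$, and $u=0$ outside that ball. Take $F=|\nabla u|^{p-2}\nabla u$. Then $J_{I_n}(v)-J(u)\ge c\,(n^{-\alpha p}+n^{-\beta(q-p)})$ for every $v$. ∎
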